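\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{An exterior approach to the identification of rigid bodies\\
moving in a Navier--Stokes fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that one pair of Cauchy data, recorded on a small part of the wall of a container, determines the shapes and trajectories of rigid bodies moving freely in an unsteady Navier--Stokes fluid. The result holds for any number of smooth bodies in three dimensions and for one body in two dimensions, without convexity or smallness assumptions. The system may start from rest and be driven by the wall or by gravity. Its initial state may also be unknown, provided the wall acceleration has a suitable jump. The proof continues the flow from the exterior up to the bodies and then isolates the potential part of the acceleration.
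\end{abstract}

\section{Introduction}
The subject of this paper is the detection of rigid bodies carried by a viscous fluid. A container $D$ is filled with a fluid governed by the unsteady incompressible Navier--Stokes equations. The fluid sticks to some immersed bodies and moves them according to Newton's laws. Their shapes, positions and densities are unknown. During one experiment we record the velocity and the stress on a part of the wall, and we ask whether these Cauchy data determine the bodies and their motion.

For an obstacle that is held fixed, uniqueness is proved in \cite{ACFKO,DFO}, and stability for stationary flows in \cite{Bal}. Moving bodies were first studied in planar potential flows. A disk is located in \cite{CCOR}, while \cite{CMM} gives counterexamples together with positive results for special shapes. For viscous fluids, the closest result is that of Conca, Schwindt and Takahashi \cite{CST}. They identify one convex body from one measurement when the inertia of the fluid is neglected, so that the flow solves the stationary Stokes system at each time. This inertia is retained in \cite{ADFY}, but for a one-dimensional model based on the Burgers equation. To our knowledge, the question has remained open for the Navier--Stokes system in two and three dimensions, even for a convex body.

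We answer it by starting from the idea behind the exterior approach of Bourgeois and Dard\'e \cite{BDheat,BDstokes}: continue the solution inwards from the Cauchy data, and recognize the obstacle as the place where the continued solution satisfies the boundary condition. In the uniqueness proof of \cite[Section 2.2]{BDheat}, two candidate obstacles trap a region in which the solution has zero boundary and initial values, and an energy estimate forces it to vanish there. This last argument fails for moving bodies, because a rotating boundary stirs the trapped fluid. Our proof has two steps.
\begin{enumerate}
\item If two sets of bodies produce the same data, continuation from the exterior yields a piece of the boundary of a body of one set which lies inside the fluid of the other. That fluid satisfies the no-slip condition on this interior surface.
\item We split the acceleration into a potential flow and a remainder which is of lower order inside the fluid. The potential flow inherits the no-slip condition on the surface, and we show that it must then be uniform.
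\end{enumerate}
The fact that an incompressible fluid first responds to an impulse by a potential flow is classical \cite{Bat}. In three dimensions the second step also uses Ehrenpreis's proof of the Hartogs theorem \cite{Ehr}.

Section 2 contains the problem, the results and two counterexamples. Section 3 carries out the continuation from the exterior, and section 4 decomposes the acceleration. The no-slip condition for potential flows is studied in section 5. The uniqueness theorems are proved in section 6.

\section{The inverse problem and the uniqueness results}
\subsection{Statement of the problem}
Let $D\subset\R^d$, $d\in\{2,3\}$, be a bounded domain with connected $C^\infty$ boundary, and let $\Gamma\subset\partial D$ be open and non empty. A \emph{body} is the closure of a bounded domain with connected $C^\infty$ boundary. The space of rigid fields $a+\omega\times x$ is denoted by $\cR$. When $d=2$, plane fields are viewed as fields in $\R^3$ independent of $x_3$, and $\omega$ is parallel to $e_3$. The fluid has density $1$ and viscosity $\mu>0$, and the gravity $f\in\R^d$ is a constant vector, possibly zero. We write $e(u)=(\nabla u+\nabla u^T)/2$ and $\sigma(u,p)=2\mu e(u)-pI$.

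A \emph{configuration} on $[0,T]$ consists of finitely many disjoint bodies $O^i(t)\subset D$, with constant densities $\rho^i>0$ and transported by velocities $r^i(\cdot,t)\in\cR$, together with a flow $(u,p)$. There may be no body at all. \emph{When $d=2$ we assume that there is at most one.} We set $O(t)=\bigcup_iO^i(t)$ and $\Omega(t)=D\setminus O(t)$, which is connected, and $\nu$ is the outward unit normal of $\Omega(t)$. The flow satisfies
\begin{equation}\label{ns}
\left\{\begin{array}{ll}
\partial_tu+(u\cdot\nabla)u-\dv\sigma(u,p)=f,\quad \dv u=0&\text{in }\Omega(t),\\
u=r^i&\text{on }\partial O^i(t),\\
u=g&\text{on }\partial D,
\end{array}\right.
\end{equation}
and Newton's laws read
\begin{equation}\label{newton}
\rho^i\int_{O^i(t)}\big(\partial_tr^i+(r^i\cdot\nabla)r^i-f\big)\cdot\Phi\,dx
=-\int_{\partial O^i(t)}\sigma(u,p)\nu\cdot\Phi\,ds,\qquad\forall\Phi\in\cR .
\end{equation}
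We consider strong solutions. For some $q>d+2$, the functions $u,\nabla u,\nabla^2u,\partial_tu,p,\nabla p$ are in $L^q$ of the space-time fluid domain, $r^i\in W^{1,q}(0,T;\cR)$, and $g\in H^1(0,T;H^{3/2}(\partial D))$. This is the usual class of the $L^q$ theory (see for instance \cite{GGH}); no existence result is used below.

By the parabolic Sobolev embedding \cite{LSU}, applied after the change of variables of section \ref{s:ref}, $u$ and $\nabla u$ are H\"older continuous up to the boundary of the space-time fluid domain. We extend $u$ by $r^i$ in $O^i(t)$. The extension is divergence free in $D$, uniformly Lipschitz in $x$, and belongs to $W^{1,q}(D\times(0,T))$. We let $\rho=1$ in $\Omega(t)$ and $\rho=\rho^i$ in $O^i(t)$.

Two configurations, indexed by $j=1,2$ and sharing $\mu$ and $f$, \emph{have the same data} if
\begin{equation}\label{data}
u_1=u_2,\qquad\sigma(u_1,p_1)\nu=\sigma(u_2,p_2)\nu\qquad\text{on }\Gamma\times(0,T).
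\end{equation}
Their wall velocities then agree on all of $\partial D$ (lemma \ref{l:uc}), and $g$ denotes this common velocity. We say that they \emph{coincide} if $O_1(t)=O_2(t)$ for all $t\in[0,T]$ and $(u_1,p_1)=(u_2,p_2)$. Lastly,
\[\cA=\{a\cdot\nu|_{\partial D},\ a\in\R^d\}\]
is the space of normal traces of uniform flows. Distances to $\cA$ are taken in $L^2(\partial D)$.

\subsection{Start from rest}
\begin{theorem}\label{t:rest}
Consider two configurations with the same data, such that $u_j(\cdot,0)=0$ in $D$. They coincide in each of the following cases.
\begin{itemize}
\item[(a)] There are $c>0$ and arbitrarily small $t>0$ such that
\[\|\dist(\partial_tg\cdot\nu,\cA)\|_{L^2(0,t)}>c\,\|\partial_tg\|_{L^2(0,t;H^{3/2}(\partial D))}.\]
\item[(b)] $g=h(t)g_*(x)$, where $h$ vanishes identically on no interval $(0,t)$, and $g_*$ is smooth and tangential with $\dv_{\partial D}g_*\notin\cA$.
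\item[(c)] $g=0$ for small times, $f\neq0$, and some body of one of the configurations has a density different from $1$.
\end{itemize}
\end{theorem}

Case (a) describes pumping through the wall. It holds, for example, if $g$ is smooth and its first nonzero Taylor coefficient at $t=0$ has a normal component outside $\cA$. Case (b) describes a sliding wall. In case (c) the measurement is passive: the bodies are released and sink or rise.

\begin{corollary}\label{c:sep}
Let $g=h(t)g_*(x)$ with $h\not\equiv0$ and $g_*$ smooth. Assume that $g_*\cdot\nu\notin\cA$, or that $g_*\cdot\nu=0$ and $\dv_{\partial D}g_*\notin\cA$. Then two configurations that start from rest and have the same data coincide.
\end{corollary}
\begin{proof}
Let $t_*<T$ be the largest time such that $h=0$ on $[0,t_*]$. If $t_*=0$, case (a) or (b) applies. Suppose that $t_*>0$ and that (c) does not apply. Then either $f=0$, or all densities equal $1$ and the substitution $p\to p-f\cdot x$ removes $f$ from \eqref{ns}--\eqref{newton}. The kinetic energy $\frac12\int_D\rho|u|^2$ is therefore non increasing on $[0,t_*]$, and both configurations are still at rest at $t_*$. Theorem \ref{t:rest} applies on $[t_*,T]$, and lemma \ref{l:flow} below extends the conclusion to $[0,T]$.
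\end{proof}

\begin{remark}
When $d=2$, the corollary covers every nonzero smooth profile $g_*$ that vanishes on an arc of the wall which is not straight. Indeed, the only element of $\cA$ that vanishes on such an arc is $0$, and a tangential profile with $\dv_{\partial D}g_*=0$ has constant speed.
\end{remark}

\subsection{Absence of initial condition}
\begin{theorem}\label{t:jump}
Consider two configurations with the same data and arbitrary, possibly different, initial states. Assume that at some $t_0\in(0,T)$ the function $\partial_tg\cdot\nu$ has left and right essential limits in $L^2(\partial D)$ whose difference is not in $\cA$. Then the two configurations coincide.
\end{theorem}

\begin{remark}
When two configurations coincide, \eqref{newton} shows that the density of a body is also determined, unless the force and torque that the fluid exerts on it vanish at almost every time.
\end{remark}

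\subsection{Two counterexamples}
The space $\cA$ cannot be replaced by $\{0\}$ in theorem \ref{t:rest}(a) or in theorem \ref{t:jump}. Indeed, the flow $u=h(t)a$, $p=(f-h'(t)a)\cdot x$ solves \eqref{ns}--\eqref{newton} for every collection of bodies of density $1$, as long as they stay in $D$.

Uniqueness can also fail for a flow that is not rigid, if there is neither an initial condition nor a jump. Let $d=2$ and $f=0$, and let $D$ be the centered disk whose radius $R$ is the first positive zero of the Bessel function $J_1$. The field
\[u=e^{-\mu t}J_1(|x|)\,e_3\times x/|x|,\]
with a radial pressure, solves the Navier--Stokes equations in $D$ and vanishes on $\partial D$. For $0<s<R$, replace the fluid in $\{|x|\le s\}$ by a rigid disk with angular velocity $e^{-\mu t}J_1(s)/s$ and density $4J_2(s)/(sJ_1(s))>0$. This disk has the same angular momentum $2\pi s^2J_2(s)e^{-\mu t}$ as the fluid it replaces, and the total force on it is zero by symmetry. Hence \eqref{newton} holds, and all these disks have the same data. This is an analogue of the example of \cite[Section 2.3]{BDheat} for the heat equation.

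\section{Continuation from the exterior}
From now on we consider two configurations with the same data. All the bodies stay outside a fixed connected collar of $\partial D$. Let $G(t)$ be the component of $D\setminus(O_1(t)\cup O_2(t))$ that contains this collar.

We use the following special case of a theorem of Fabre \cite{Fab}, which extends \cite{FL}. Let $U$ be a connected open set and $I$ an open interval, and let $a,b,\nabla b$ be bounded and continuous on $U\times I$. Suppose that $w\in L^2_{\rm loc}(I;H^1_{\rm loc}(U))$ and $\pi\in L^2_{\rm loc}(U\times I)$ solve
\[\partial_tw-\mu\Delta w+(a\cdot\nabla)w+(w\cdot\nabla)b+\nabla\pi=0,\qquad\dv w=0.\]
If $w=0$ on $U'\times I$ for a non empty open set $U'\subset U$, then $w=0$ on $U\times I$.

\begin{lemma}\label{l:uc}
For all $t\in[0,T]$ we have $u_1(\cdot,t)=u_2(\cdot,t)$ on $\overline{G(t)}$.
\end{lemma}
\begin{proof}
Let $t_1\in(0,T)$ and $x\in G(t_1)$. Choose a connected open set $U\ni x$ that crosses $\partial D$ only within $\Gamma$, and whose closure avoids all the bodies during an interval $I\ni t_1$. Extend $(w,\pi)=(u_1-u_2,p_1-p_2)$ by zero outside $D$. By \eqref{data}, the extension solves the above system in $U\times I$, where $a$ and $b$ are extensions of $u_1$ and $u_2$ with continuous gradients. Hence $w(x,t_1)=0$. The closure and the times $0$ and $T$ are reached by continuity.
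\end{proof}

The next lemma shows that the relative position of the two sets of bodies is frozen in the flow. Take $\chi\in C_c^\infty(D)$ equal to $1$ outside the collar, and fix $t_0\in[0,T]$. Let $Y^j_t$ be the flow of the Lipschitz field $\chi u_j$, with $Y^j_{t_0}={\rm id}$. It is a homeomorphism of $\overline D$ that fixes $\partial D$ and moves each body of configuration $j$ by its rigid displacement.

\begin{lemma}\label{l:flow}
For all $t\in[0,T]$, the maps $Y^1_t$ and $Y^2_t$ agree on $\overline{G(t_0)}$ and send $G(t_0)$ onto $G(t)$. Moreover:
\begin{itemize}
\item[(i)] if $O_1(t_0)=O_2(t_0)$, the configurations coincide;
\item[(ii)] if $d=2$ and $J=\partial G(t_0)\cap O_1(t_0)\cap O_2(t_0)$ contains two points, the two bodies have the same velocity $r_1=r_2$ on $[0,T]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $L\subset G(t_0)\cup\partial D$ be a path starting on $\partial D$. Let $I$ be the largest interval containing $t_0$ on which $Y^1_t=Y^2_t$ on $L$. It is closed. If $t_1\in I$, the path $Y^1_{t_1}(L)=Y^2_{t_1}(L)$ avoids both sets of bodies. So does $Y^1_t(L)$ for $t$ near $t_1$, and it then lies in $G(t)\cup\partial D$. By lemma \ref{l:uc}, its points follow the field $\chi u_2$ as well as $\chi u_1$. Uniqueness for ordinary differential equations shows that $I$ is open in $[0,T]$, so $I=[0,T]$. Thus the flows agree on $\overline{G(t_0)}$ and send $G(t_0)$ into $G(t)$. Exchanging $t$ and $t_0$ shows that the image is all of $G(t)$.

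In case (i), $G(t_0)=\Omega_j(t_0)$ for $j=1,2$, whence $G(t)=\Omega_1(t)=\Omega_2(t)$. Then $u_1=u_2$ in the fluid, and also in the bodies, since a rigid field is determined by its boundary values. The pressures have the same gradient and agree on $\Gamma$. In case (ii), the plane rigid fields $r_1$ and $r_2$ agree at the points of $Y^1_t(J)$, hence everywhere.
\end{proof}

\section{A decomposition of the acceleration}
In this section we deal with one configuration and with times $t$ close to a fixed $t_0$. Constants may depend on the configuration, but not on $t$. Statements involving $\partial_tu$ hold outside a null set of times.

\subsection{A fixed reference domain}\label{s:ref}
We use the change of variables of \cite{IW,Tak}. Write $r^i=\curl\psi^i$, with $\psi^i$ a polynomial depending linearly on $r^i$. Take functions $\chi^i\in C^\infty_c(D)$ with disjoint supports, equal to $1$ near $O^i(t_0)$. Let $\Theta_t$ be the flow of $\sum_i\curl(\chi^i\psi^i)$ with $\Theta_{t_0}={\rm id}$.

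The map $\Theta_t$ preserves volume and sends $\Omega(t_0)$ onto $\Omega(t)$. It is the identity near $\partial D$ and the rigid displacement of $O^i$ near $O^i(t_0)$. For every $k$, it is $C^1$ in $t$ with values in $C^k(\overline D)$, and $\|\partial_t\Theta_t\|_{C^k}\le C_k\sum_i|r^i(t)|$. The pull-back of a field $\xi$ is
\[\xi^*=(\nabla\Theta_t)^{-1}\,\xi\circ\Theta_t .\]

\subsection{The potential part}
We equip $L^2(D)^d$ with the product $(\xi,\eta)_t=\int_D\rho\,\xi\cdot\eta\,dx$ and introduce
\begin{align*}
K(t)&=\{\Phi\in L^2(D)^d:\ \dv\Phi=0\text{ in }D,\ \Phi|_{O^i(t)}\in\cR\text{ for all }i\},\\
H(t)&=\{\Phi\in K(t):\ \Phi\cdot\nu=0\text{ on }\partial D\},\\
X(t)&=\{\xi\in L^2(D)^d:\ \xi|_{\Omega(t)}\in H^1(\Omega(t))^d\},
\end{align*}
the last space with its natural norm. Let $P(t)$ be the orthogonal projection onto $H(t)$. The space $H(t)$ contains the zero extensions of the divergence free fields of $\Omega(t)$ with zero normal trace. By the Helmholtz decomposition, each $\xi$ therefore satisfies
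\begin{equation}\label{theta}
\xi-P(t)\xi=\nabla\theta\quad\text{in }\Omega(t),\qquad\theta\in H^1(\Omega(t)).
\end{equation}

Let $L^2_0(\partial D)$ be the space of $L^2$ functions with zero mean. For $\gamma\in L^2_0(\partial D)$ we define
\[V(t)\gamma=(I-P(t))W,\qquad\text{where }W\in K(t),\quad W\cdot\nu=\gamma\text{ on }\partial D.\]
This does not depend on the choice of $W$. One choice is obtained by solving a Neumann problem in $\Omega(t)$ and setting $W=0$ in the bodies. With that choice, and with $\theta$ as in \eqref{theta}, we get
\begin{equation}\label{dual}
(V(t)\gamma,\xi)_t=(W,\xi-P(t)\xi)_t=\int_{\partial D}\gamma\,\theta\,ds .
\end{equation}
The field $V(t)\gamma$ is a rigid field $\alpha^i$ in $O^i(t)$ and a gradient $\nabla\varphi$ in $\Omega(t)$, where
\begin{equation}\label{pot}
\Delta\varphi=0,\qquad\partial_\nu\varphi=\gamma\ \text{ on }\partial D,\qquad\partial_\nu\varphi=\alpha^i\cdot\nu\ \text{ on }\partial O^i(t).
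\end{equation}
In particular $\varphi$ is smooth up to $\partial O(t)$.

\begin{lemma}\label{l:proj}
The operator $P(t)$ is bounded on $X(t)$, and its pull-back $P^*(t)$ converges to $P(t_0)$ as $t\to t_0$, in operator norm on $L^2(D)^d$ and on $X(t_0)$. Moreover, uniformly for $\|\gamma\|_{L^2}\le1$, the rigid parts of $V(t)\gamma$ converge to those of $V(t_0)\gamma$, and $V(t)\gamma\to V(t_0)\gamma$ in $C^1$ on compact subsets of $\Omega(t_0)$.
\end{lemma}
\begin{proof}
If $\xi\in X(t)$, the function $\theta$ in \eqref{theta} satisfies $\Delta\theta=\dv\xi$. Its Neumann data are the normal trace of $\xi$ minus, on each body, that of a rigid field of size $O(\|\xi\|_{L^2})$. The $H^2$ estimate for the Neumann problem gives the bound on $X(t)$.

The pull-back maps $K(t),H(t),X(t)$ onto the same spaces at time $t_0$ and preserves the normal trace on $\partial D$. It turns $(\cdot,\cdot)_t$ into $(A_t\,\cdot,\cdot)_{t_0}$, where $A_t=\nabla\Theta_t^T\nabla\Theta_t\to I$ in $C^1$. With $P=P(t_0)$ we thus have
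\[P^*(t)=\big(I+P(A_t-I)\big)^{-1}PA_t ,\]
and a Neumann series gives the convergence in both norms.

Finally $(V(t)\gamma)^*=(I-P^*(t))V(t_0)\gamma$. This yields the convergence of the rigid parts and local $L^2$ convergence in the fluid. The fields are harmonic there, so $C^1$ convergence follows.
\end{proof}

\subsection{The remainder}
The field $\partial_tu-f$ belongs to $K(t)$, and its normal trace on $\partial D$ is
\[\gamma_g(t)=(\partial_tg-f)\cdot\nu .\]
For any $\gamma\in L^2_0(\partial D)$ we set $Z^\gamma=\partial_tu-f-V(t)\gamma$. We also write $\zeta=\curl u$ and
\begin{gather*}
\|Z\|_*=\sup\{(Z,\xi)_t:\ \|\xi\|_{X(t)}\le1,\ \xi=0\text{ near }\partial D\},\\
\ell(t)=\|u\|_{H^1(\Omega(t))}+\|\nabla u\|_{L^2(\partial\Omega(t))}.
\end{gather*}
By the trace theorem, $|r^i|\le C\|u\|_{H^1(\Omega(t))}$.

\begin{lemma}\label{l:mom}
For $\xi\in X(t)$ we have $(Z^{\gamma_g},\xi)_t=F_t(P(t)\xi)$, where
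\begin{equation}\label{F}
F_t(\Phi)=-\int_D\rho\,(u\cdot\nabla)u\cdot\Phi\,dx-2\mu\int_{\Omega(t)}e(u):e(\Phi)\,dx
+2\mu\int_{\partial\Omega(t)}e(u)\nu\cdot[\Phi]\,ds .
\end{equation}
Here $[\Phi]$ is the trace from the fluid on $\partial D$, and the trace from the fluid minus the rigid part on $\partial O(t)$. In particular $\|Z^{\gamma_g}\|_*\le C\ell(t)$.
\end{lemma}
\begin{proof}
We have $Z^{\gamma_g}=P(t)(\partial_tu-f)$, so the left-hand side equals $(\partial_tu-f,\Phi)_t$ with $\Phi=P(t)\xi\in H(t)\cap X(t)$. Multiply the momentum equation by $\Phi$, integrate by parts in $\Omega(t)$, and add \eqref{newton}. The pressure disappears because $\dv\Phi=0$ and $[\Phi]\cdot\nu=0$. The estimate follows from lemma \ref{l:proj} and the boundedness of $u$.
\end{proof}

In the fluid the vorticity satisfies
\begin{equation}\label{vort}
\partial_t\zeta-\mu\Delta\zeta=-(u\cdot\nabla)\zeta+(\zeta\cdot\nabla)u .
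\end{equation}
The right-hand side is in $L^q$, so the interior $L^q$ estimates \cite{LSU} show that $\nabla\zeta$ is locally H\"older continuous. The right-hand side is then locally H\"older continuous too. By the Schauder estimates, $\partial_t\zeta$ is continuous inside the fluid for $0<t<T$.

For a ball $B$, we denote by $kB$ the concentric ball whose radius is $k$ times larger.

\begin{lemma}\label{l:loc}
Let $\overline{3B}\subset\Omega(t_0)$. For any $\gamma$, the rigid parts of $Z^\gamma$ are bounded by $C\|Z^\gamma\|_*$, and
\begin{equation}\label{loc}
\|Z^\gamma\|_{H^1(B)}\le C\big(\|Z^\gamma\|_*+\|\partial_t\zeta\|_{L^2(2B)}\big).
\end{equation}
If $0<t_0<T$, the rigid parts of $Z^{\gamma_g}(t)$ have limits as $t\to t_0$, and $Z^{\gamma_g}(t)$ has a limit in $H^1(B)$.
\end{lemma}
\begin{proof}
The rigid parts are estimated by testing against rigid fields restricted to one body. In the fluid, $\dv Z^\gamma=0$ and $\curl Z^\gamma=\partial_t\zeta$. For divergence free fields, the interior estimate for $\Delta Z=-\curl\curl Z$ gives
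\begin{equation}\label{divcurl}
\|Z\|_{H^1(B)}\le C\big(\|\curl Z\|_{L^2(2B)}+\|Z\|_{H^{-2}(2B)}\big),
\end{equation}
and \eqref{loc} follows.

Since $u$ and $\nabla u$ are continuous up to the boundary, the pull-back of $F_t$ converges in norm to $F_{t_0}$ on $H(t_0)\cap X(t_0)$. By lemmas \ref{l:proj} and \ref{l:mom}, $(Z^{\gamma_g}(t),\xi_t)_t$ has a limit whenever $\xi_t^*$ converges in $X(t_0)$. This proves the claim on the rigid parts. It also shows that $Z^{\gamma_g}(t)$ converges weakly in $H^{-1}(2B)$, hence strongly in $H^{-2}(2B)$. We conclude by applying \eqref{divcurl} to differences at two times and using the continuity of $\partial_t\zeta$.
\end{proof}

\section{The no-slip condition inside the fluid}
We return to two configurations with the same data, and assume throughout this section that $O_1(t_0)\neq O_2(t_0)$. The time $t_0$ is omitted from the notation for sets.

If $\partial G\cap D$ were contained in $O_1\cap O_2$, then $G$ would be open and closed in each connected set $\Omega_j$, and $\Omega_1=G=\Omega_2$. After relabeling, we may therefore assume that
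\[\Sigma=(\partial G\cap D)\setminus O_2\neq\emptyset .\]
Near a point of $\Sigma$ the sets $G$ and $\Omega_1$ agree. Thus $\Sigma$ is a relatively open subset of $\partial O_1$ that lies inside the fluid domain $\Omega_2$.

\subsection{Some compatibility conditions}
Cover $\Sigma$ by relatively open sets $\Sigma_m$, $m\ge1$, each contained in a single body. We choose them so that $\overline{\Sigma_m}\subset\Sigma\cap B_m$ for a ball $B_m$ with $\overline{3B_m}\subset\Omega_2$. Choose also a ball $B_0$ with $\overline{3B_0}\subset G$, and set $B_{-1}=B_0$.

Let $W_j\in K_j(t)$ be locally $H^1$ in the fluid, with $t$ close to $t_0$ (depending on $m$). We define
\begin{align*}
\cD_0(t)(W_1,W_2)&=W_1-W_2&&\in L^2(B_0)^d,\\
\cD_m(t)(W_1,W_2)&=(W_2-\alpha)\circ\Theta^1_t&&\in L^2(\Sigma_m)^d,\qquad m\ge1,
\end{align*}
where $\alpha\in\cR$ is the rigid part of $W_1$ on the body that contains $\Sigma_m$. In the situation of lemma \ref{l:flow}(ii), we let $\cD_{-1}(t)(W_1,W_2)\in\cR$ be the difference of the rigid parts of $W_1$ and $W_2$. Otherwise $\cD_{-1}=0$. Finally we set
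\[M_m(t)\gamma=\cD_m(t)(V_1(t)\gamma,V_2(t)\gamma),\qquad m\geq-1 .\]
By lemma \ref{l:proj}, each $M_m(t)$ is bounded on $L^2_0(\partial D)$ and converges in norm to $M_m(t_0)$ as $t\to t_0$.

\begin{lemma}\label{l:defect}
For each $m$, almost every $t$ near $t_0$ and any $\gamma\in L^2_0(\partial D)$,
\begin{equation}\label{defect}
\|M_m(t)\gamma\|\le C_m\Big(\|Z_1^\gamma\|_*+\|Z_2^\gamma\|_*+\|\partial_t\zeta_2\|_{L^2(2B_m)}
+\|u_1\|_{H^1(\Omega_1(t))}+\|\nabla u_1\|_{L^2(\partial O_1(t))}\Big).
\end{equation}
If $0<t_0<T$, then $M_m(t)\gamma_g(t)$ has an essential limit as $t\to t_0$.
\end{lemma}
\begin{proof}
Let $c_m(t)=\cD_m(t)(\partial_tu_1-f,\partial_tu_2-f)$. Lemmas \ref{l:uc} and \ref{l:flow} give $c_0=0$ and $c_{-1}=0$.

Let $m\ge1$, and let $r$ be the velocity of the body that contains $\Sigma_m$. By lemma \ref{l:flow}, $\Theta^1_t(\Sigma_m)\subset\partial G(t)$. On this surface we therefore have $u_2=r$ and $\nabla u_2=\nabla u_1$, the last gradient being taken from the fluid side. By \eqref{loc}, $\partial_tu_2$ is locally square integrable in time, for $0<t<T$, with values in $H^1(B_m)$. The same holds for $\nabla u_2$. We may thus differentiate the trace identity $(u_2-r)\circ\Theta^1_t=0$ in time, which gives
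\[c_m(t)=\big((r\cdot\nabla)(r-u_1)\big)\circ\Theta^1_t .\]
This function is continuous in $t$ and is bounded by the last two terms of \eqref{defect}.

For every $m$ we have $M_m(t)\gamma=c_m(t)-\cD_m(t)(Z_1^\gamma,Z_2^\gamma)$. Both claims now follow from lemma \ref{l:loc} and the trace theorem, since $\zeta_1=\zeta_2$ in $2B_0$.
\end{proof}

\subsection{An overdetermined problem for potential flows}
We set $\cA'=\cA$ if all the bodies of both configurations have density $1$, and $\cA'=\{0\}$ otherwise.

\begin{theorem}\label{t:kernel}
If $\gamma\in L^2_0(\partial D)$ and $M_m(t_0)\gamma=0$ for all $m$, then $\gamma\in\cA'$.
\end{theorem}

We shall use twice the following form of unique continuation: a harmonic function in a connected open set whose gradient vanishes on a piece of a smooth interior hypersurface is constant. Two further lemmas are needed when $d=3$. The first one is a Hartogs phenomenon, proved as in \cite{Ehr}.

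\begin{lemma}\label{l:hartogs}
Let $d=3$, and let $\varphi$ be harmonic in $\Omega_1$ and smooth up to $\partial O_1$, with $\partial_3\varphi=0$. Then $\varphi$ extends to a harmonic function in $D$ with $\partial_3\varphi=0$.
\end{lemma}
\begin{proof}
Let $\tilde\varphi$ be a smooth extension of $\varphi$ to $D$. The functions $k=\Delta\tilde\varphi$ and $l=\partial_3\tilde\varphi$ are smooth and supported in $O_1$, and $\partial_3k=\Delta l$. Let $w$ be the solution of $\Delta w=k$ in $\R^3$ that tends to $0$ at infinity. Then $\partial_3w=l$, since the difference is harmonic and tends to $0$. Hence $w$ vanishes on every vertical line that misses $O_1$. Being harmonic in the connected set $\R^3\setminus O_1$, it vanishes in that set. The required extension is $\tilde\varphi-w$.
\end{proof}

\begin{lemma}\label{l:curve}
Let $v$ be a real analytic plane field defined near a smooth simple closed curve $\mathcal C$, with $\dv v=0$ and nowhere vanishing curl. If $v$ is tangent to $\mathcal C$ and vanishes on an open arc of $\mathcal C$, then $v=0$ on $\mathcal C$.
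\end{lemma}
\begin{proof}
Otherwise, let $z$ be an endpoint of a maximal open arc on which $v=0$. Near $z$, the field $v$ has an analytic stream function $\psi$ with $\psi=0$ on $\mathcal C$ and $\Delta\psi\ne0$. Take orthonormal coordinates $(s,y)$ centered at $z$, the $s$-axis being tangent to $\mathcal C$.

Since $\nabla\psi=0$ on the arc, $\partial_s^2\psi(z)=0$, and so $\partial_y^2\psi(z)\neq0$. Near $z$, the set $\{\partial_y\psi=0\}$ is therefore an analytic graph $y=k(s)$, and it contains the arc. The analytic function $\psi(s,k(s))$ vanishes on one side of $s=0$, hence on both sides. Thus $\nabla\psi=0$ on the whole graph.

As $\psi$ is strictly convex or concave in $y$, it has no zero near $z$ off the graph. So $\mathcal C$ agrees with the graph near $z$, and $v=0$ on $\mathcal C$ on both sides of $z$. This contradicts maximality.
\end{proof}

\begin{proof}[Proof of theorem \ref{t:kernel}]
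Write $V_j(t_0)\gamma=\nabla\varphi_j$ in $\Omega_j$. The condition for $m=0$ and analyticity give $\nabla\varphi_1=\nabla\varphi_2$ in $G$. Let $S$ be a body of the first configuration that meets $\Sigma$, and let $\alpha=a+\omega\times x$ be the rigid part of $V_1(t_0)\gamma$ in $S$. The conditions for $m\ge1$ give
\begin{equation}\label{noslip}
\nabla\varphi_1=\nabla\varphi_2=\alpha\quad\text{on }\Sigma'=\Sigma\cap S.
\end{equation}
The main point is to prove that $\omega=0$. We assume that $\omega\ne0$.

\emph{The case $d=3$.} Choose the axes so that $\omega=|\omega|e_3$. By \eqref{noslip}, the circulation of $\alpha$ around any small disk in $\Sigma'$ vanishes. Stokes' formula gives $\omega\cdot\nu=0$ on $\Sigma'$, so $e_3$ is tangent to $\Sigma'$. Differentiating \eqref{noslip} along $e_3$, we find $\nabla\partial_3\varphi_2=0$ on $\Sigma'$. Hence $\partial_3\varphi_2$ is constant in $\Omega_2$, and its value is $a_3$. It follows that $\partial_3\varphi_1=a_3$ in $G$, and then in $\Omega_1$.

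By lemma \ref{l:hartogs} applied to $\varphi_1-a_3x_3$, the field $v=\nabla\varphi_1-\alpha$ extends analytically to $D$, with $v_3=0$, $\dv v=0$ and $\curl v=-2\omega$. It is tangent to $\partial S$ by \eqref{pot}, and it vanishes on $\Sigma'$.

The set $x_3(\Sigma')$ contains an interval. By Sard's theorem it contains a regular value of $x_3|_{\partial S}$. Some component $\mathcal C$ of the corresponding level set meets $\Sigma'$. It is a smooth simple closed horizontal curve, and $v$ is tangent to it. Lemma \ref{l:curve} shows that $v=0$ on $\mathcal C$. But the circulation of $\nabla\varphi_1$ along $\mathcal C$ is zero, while that of $\alpha$ is $\pm2|\omega|$ times the enclosed area. This is a contradiction.

\emph{The case $d=2$.} Here $S=O_1$, and $\overline\Sigma\setminus\Sigma\subset J$. If $\overline\Sigma\setminus\Sigma$ has at most one point, then $\overline\Sigma=\partial O_1$. So $\nabla\varphi_1=\alpha$ on this closed curve, and comparing circulations gives the same contradiction.

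Otherwise $J$ contains two points, and the condition for $m=-1$ shows that $\alpha$ is also the rigid part of $V_2(t_0)\gamma$. The field $v=\nabla\varphi_2-\alpha$ is then tangent to $\partial O_2$. It has a stream function $\psi$ in $\Omega_2$, smooth up to $\partial O_2$, with $\psi=0$ on $\partial O_2$ and $\Delta\psi$ equal to a nonzero constant.

A component $\Sigma''$ of $\Sigma$ is an arc in $\Omega_2$ with two distinct endpoints on the Jordan curve $\partial O_2$. Together with one of the two arcs of $\partial O_2$ between these points, it bounds a Jordan domain $U$ disjoint from $O_2$. Since $D$ is simply connected, $U\subset\Omega_2$. By \eqref{noslip}, $\nabla\psi=0$ on $\Sigma''$, so $\psi=0$ on all of $\partial U$. Hopf's lemma in $U$ gives $\nabla\psi\neq0$ on $\Sigma''$, again a contradiction.

\emph{End of the proof.} We now know that $\omega=0$. The gradient of $\varphi_2-a\cdot x$ vanishes on $\Sigma'$, so $\nabla\varphi_2=a$ in $\Omega_2$, and then $\nabla\varphi_1=a$ in $\Omega_1$. Thus $\gamma=a\cdot\nu\in\cA$.

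Let $O^i$ be any body of either configuration, and let $\alpha^i$ be the corresponding rigid part. By \eqref{pot}, $\alpha^i-a$ is tangent to $\partial O^i$, so $\int_{O^i}(\alpha^i-a)\,dx=0$. In that configuration, take $\Phi\in H(t_0)$ equal to $a$ in $O^i$ and to $0$ in the other bodies. Since $\int_D\Phi\,dx=0$, we have
\[0=(V(t_0)\gamma,\Phi)_{t_0}=(\rho^i-1)\,|a|^2\,|O^i| .\]
Hence $a=0$ as soon as one density differs from $1$.
\end{proof}

\section{Proofs of the uniqueness results}
\subsection{Unknown initial state}
\begin{proof}[Proof of theorem \ref{t:jump}]
Suppose that $O_1(t_0)\ne O_2(t_0)$, and let $\gamma^\pm$ be the one-sided limits of $\gamma_g$ at $t_0$. Since $M_m(t)\to M_m(t_0)$, lemma \ref{l:defect} gives $M_m(t_0)\gamma^+=M_m(t_0)\gamma^-$ for all $m$. By theorem \ref{t:kernel}, $\gamma^+-\gamma^-\in\cA$, contrary to the assumption. So $O_1(t_0)=O_2(t_0)$, and lemma \ref{l:flow}(i) applies.
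\end{proof}

\subsection{Some small time estimates}
We now take $t_0=0$ and place ourselves under the assumptions of theorem \ref{t:rest}. We first define a corrector $u^b$, a measure $n(t)$ of the size of the input, and a normal acceleration $\gamma_0$. In cases (a) and (c) they are
\[u^b=0,\qquad n(t)=\|\partial_tg\|_{L^2(0,t;H^{3/2}(\partial D))},\qquad\gamma_0=\partial_tg\cdot\nu .\]

In case (b), the potential flow is produced by the classical boundary layer of a sliding wall. Let $b(y,t)$ solve $\partial_tb=\mu\partial_y^2b$ for $y>0$, with $b(0,t)=h(t)$ and $b(y,0)=0$. Set $\beta(t)=\partial_yb(0,t)$ and $\kappa(y,t)=\int_0^yb(y',t)\,dy'$. Now let $y=\dist(x,\partial D)$. Choose a smooth field $\Psi$ with $\nabla y\times\Psi=g_*$ on $\partial D$, supported in a thin collar in which $\Theta^1_t=\Theta^2_t={\rm id}$. We define
\[u^b=\curl\big(\kappa(y,t)\Psi\big),\qquad n(t)=\|\beta\|_{L^2(0,t)},\qquad\gamma_0=-\mu\,\beta\,\dv_{\partial D}g_* .\]
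The field $u^b$ is divergence free. On $\partial D$ it satisfies
\begin{equation}\label{wall}
u^b=g,\qquad|\nabla u^b|\le C(|\beta|+|h|),\qquad2e(u^b)\nu=-\beta g_*+O(|h|).
\end{equation}
Since $\partial_t\kappa-\mu\partial_y^2\kappa=-\mu\beta$, we also have
\[|\partial_tu^b-\mu\Delta u^b|\le C\big(|\beta|+|\partial_yb|+|b|+|\kappa|\big).\]

The restriction of $b$ to $(0,t)$ depends only on that of $\beta$. After replacing $\beta$ by $0$ beyond time $t$, the Laplace transforms are related by $\hat b(y,s)=-\sqrt{\mu/s}\,\hat\beta(s)e^{-y\sqrt{s/\mu}}$. Plancherel's formula on the line ${\rm Re}\,s=1/t$ then gives, for $t\le1$,
\begin{equation}\label{layer}
\|h\|_{L^2(0,t)}+\|u^b\|_{L^2(0,t;H^1(D))}\le Ct^{1/4}n(t),\qquad
\|\partial_tu^b-\mu\Delta u^b\|_{L^2(D\times(0,t))}\le Cn(t).
\end{equation}

In all three cases we set
\[N(t)=n(t)+|f|\sqrt t,\qquad\gamma=\gamma_0-f\cdot\nu ,\]
so that $\|\gamma_0\|_{L^2(0,t;H^1(\partial D))}\le Cn(t)$. For either configuration, we let $w=u-u^b$ and
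\[E(t)=\sup_{s\le t}\|w(s)\|_{H^1(\Omega(s))}+\Big(\int_0^t\|w(s)\|^2_{H^2(\Omega(s))}ds\Big)^{1/2},\]
\[\ell'(t)=\|u\|_{H^1(\Omega(t))}+\|\nabla w\|_{L^2(\partial\Omega(t))}+|h(t)| ,\]
where the term $|h|$ is present only in case (b). The trace inequality $\|\nabla w\|^2_{L^2(\partial\Omega)}\le C\|w\|_{H^1}\|w\|_{H^2}$, together with \eqref{wall} and \eqref{layer}, gives
\begin{equation}\label{ell}
\|\ell'\|_{L^2(0,t)}\le Ct^{1/4}\big(E(t)+n(t)\big),\qquad
\|\ell\|_{L^2(0,t)}\le C\big(t^{1/4}E(t)+n(t)\big).
\end{equation}

\begin{lemma}\label{l:apriori}
For small $t$ we have $E(t)\le CN(t)$.
\end{lemma}
\begin{proof}
Let $p^*=(p-f\cdot x)\circ\Theta_t$. In the fixed domain $\Omega(0)$, the field $w^*=u^*-u^b$ satisfies
\[\partial_tw^*-\mu\Delta w^*+\nabla p^*=Q,\qquad\dv w^*=0,\qquad w^*(\cdot,0)=0 .\]
Its boundary values are $(r^i)^*$ on $\partial O^i(0)$, and $g$ or $0$ on $\partial D$.

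The source $Q$ has three parts. The first is the residual of $u^b$. The second is the convection term, which is bounded by $C\|u\|_\infty|\nabla u|$. The third comes from the change of variables and vanishes on the support of $u^b$. It is linear in $w^*,\nabla w^*,\nabla^2w^*,\nabla p^*$, with coefficients bounded by $C(\|\Theta_t-{\rm id}\|_{C^3}+\sum_i|r^i|)$. These coefficients and $\|u(\cdot,t)\|_\infty$ tend to $0$ with $t$, because $u$ is continuous and $u(\cdot,0)=0$. With \eqref{layer}, we obtain
\[\|Q\|_{L^2(0,t;L^2)}\le o(1)\big(\|w^*\|_{L^2(0,t;H^2)}+\|\nabla p^*\|_{L^2(0,t;L^2)}\big)+Cn(t).\]

We lift the boundary values by the stationary Stokes problem and use the maximal $L^2$ regularity of the Stokes operator \cite{Tem}. Since the initial values vanish, the constants do not depend on $t\le1$. Absorbing the $o(1)$ terms yields
\[E(t)\le C\Big(n(t)+\sum_i\|\partial_t(r^i)^*\|_{L^2(0,t)}\Big).\]
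In $O^i(t)$ we have $\partial_tr^i=f+V(t)\gamma_g+Z^{\gamma_g}$. Lemmas \ref{l:proj}, \ref{l:mom} and \ref{l:loc} therefore give
\[|\partial_t(r^i)^*|\le C\big(|\partial_tr^i|+|r^i|\big)\le C\big(|f|+\|\partial_tg\cdot\nu\|_{L^2(\partial D)}+\ell\big).\]
Recall that $g\cdot\nu=0$ in case (b). By \eqref{ell} we get $E\le C(N+t^{1/4}E)$. As $E(t)$ is finite, the lemma follows.
\end{proof}

\begin{lemma}\label{l:small}
Assume that $O_1(0)\neq O_2(0)$. For each $m$ and for small $t$,
\[\|M_m(\cdot)\gamma(\cdot)\|_{L^2(0,t)}\le C_m\,t^{1/4}N(t).\]
\end{lemma}
\begin{proof}
We first check that $\|Z^\gamma\|_*\le C\ell'$ for each configuration. In cases (a) and (c) this is lemma \ref{l:mom}, since $\gamma=\gamma_g$ and $\ell'=\ell$.

In case (b), let $\xi\in X(t)$ vanish near $\partial D$, so that $P(t)\xi=-\nabla\theta$ there. By \eqref{F} and \eqref{wall},
\[(Z^{\gamma_g},\xi)_t=\mu\beta\int_{\partial D}g_*\cdot\nabla\theta\,ds+O(\ell')\|\xi\|_{X(t)}
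=\int_{\partial D}\gamma_0\,\theta\,ds+O(\ell')\|\xi\|_{X(t)} .\]
The last integral equals $(V(t)\gamma_0,\xi)_t$ by \eqref{dual}. Since $Z^\gamma=Z^{\gamma_g}-V(t)\gamma_0$, the claim follows.

Next, \eqref{vort} is a linear parabolic system for $\zeta_2$ with bounded coefficients and zero initial value. We extend $\zeta_2$ by zero to negative times. The Caccioppoli inequality and the interior $L^2$ estimate for the heat equation give, with a constant independent of $t$,
\[\|\partial_t\zeta_2\|_{L^2(2B_m\times(0,t))}\le C_m\|\zeta_2\|_{L^2(3B_m\times(0,t))}\le C_m\|\ell_2'\|_{L^2(0,t)} .\]
The last two terms of \eqref{defect} are bounded by $\ell_1'$, because $u^b=0$ near the bodies. We conclude from \eqref{defect}, \eqref{ell} and lemma \ref{l:apriori}.
\end{proof}

\subsection{End of the proof for a system starting from rest}
\begin{proof}[Proof of theorem \ref{t:rest}]
By lemma \ref{l:flow}(i), it is enough to exclude $O_1(0)\ne O_2(0)$. Suppose that this holds. If all densities equal $1$, we remove $f$ by the substitution $p\to p-f\cdot x$. We may thus assume that $f=0$ or $\cA'=\{0\}$.

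For every $\eps>0$ there is an integer $k$ such that all $\eta\in H^1(\partial D)$ with zero mean satisfy
\begin{equation}\label{compact}
\dist(\eta,\cA')\le\eps\|\eta\|_{H^1(\partial D)}+k\sum_{m\le k}\|M_m(0)\eta\| .
\end{equation}
If not, there would be functions $\eta_k$ with $\|\eta_k\|_{H^1}=1$ that violate \eqref{compact} for $k=1,2,\dots$ A subsequence would converge in $L^2(\partial D)$ to some $\eta$ with $\dist(\eta,\cA')\ge\eps$ and $M_m(0)\eta=0$ for all $m$. This contradicts theorem \ref{t:kernel}.

For small $s$, we may replace $M_m(0)$ by $M_m(s)$ in \eqref{compact} at the cost of doubling $\eps$. We apply the resulting inequality to $\eta=\gamma(s)$, take the norm in $L^2(0,t)$, and use lemma \ref{l:small}. Since $\eps$ is arbitrary,
\begin{equation}\label{final}
\|\dist(\gamma_0-f\cdot\nu,\cA')\|_{L^2(0,t)}\le o(1)\,N(t)\qquad\text{as }t\to0 .
\end{equation}

If $f\ne0$, then $\cA'=\{0\}$, and \eqref{final} implies $|f|\sqrt t\le Cn(t)$ for small $t$. This is impossible in case (c), where $n(t)=0$ for small $t$.

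In cases (a) and (b) we now have $N(t)\le Cn(t)$, whether or not $f=0$. Since $f\cdot\nu\in\cA$ and $\cA'\subset\cA$, estimate \eqref{final} becomes
\[\|\dist(\gamma_0,\cA)\|_{L^2(0,t)}\le o(1)\,n(t).\]
This contradicts assumption (a). In case (b) the left-hand side equals $\mu\dist(\dv_{\partial D}g_*,\cA)\,n(t)$, and $n(t)>0$ by \eqref{layer}. This is again a contradiction.
\end{proof}

\section{Conclusion and perspectives}
One experiment, observed on an arbitrary open part of the wall and for an arbitrarily short time, identifies freely moving rigid bodies in a Navier--Stokes fluid under the conditions of theorem \ref{t:rest} or theorem \ref{t:jump}. Compared with \cite{CST}, the inertia of the fluid is retained, convexity is not needed, and in three dimensions the number of bodies is among the unknowns. The examples of section 2.4 show that some condition on the experiment is necessary.

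We have not characterized all the inputs that give uniqueness. In particular, the proof does not cover tangential wall motions with $\dv_{\partial D}g_*\in\cA$, nor several bodies in the plane. It provides no stability estimate either. On the numerical side, the quasi-reversibility and level set scheme of \cite{BDheat,BDstokes} would have to be adapted to a boundary velocity that is itself unknown.

\begin{thebibliography}{99}
\bibitem{ACFKO} C. Alvarez, C. Conca, L. Friz, O. Kavian and J. H. Ortega, Identification of immersed obstacles via boundary measurements, \emph{Inverse Problems} 21 (2005), 1531--1552.
\bibitem{ADFY} J. Apraiz, A. Doubova, E. Fern\'andez-Cara and M. Yamamoto, Inverse problems for one-dimensional fluid-solid interaction models, arXiv preprint, 2024.
\bibitem{Bal} A. Ballerini, Stable determination of a body immersed in a fluid: the nonlinear stationary case, arXiv:1103.2516.
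\bibitem{Bat} G. K. Batchelor, \emph{An Introduction to Fluid Dynamics}, Cambridge University Press, 1967.
\bibitem{BDstokes} L. Bourgeois and J. Dard\'e, The ``exterior approach'' to solve the inverse obstacle problem for the Stokes system, \emph{Inverse Probl. Imaging} 8 (2014), 23--51.
\bibitem{BDheat} L. Bourgeois and J. Dard\'e, The ``exterior approach'' applied to the inverse obstacle problem for the heat equation, arXiv:1609.05682.
\bibitem{CCOR} C. Conca, P. Cumsille, J. Ortega and L. Rosier, On the detection of a moving obstacle in an ideal fluid by a boundary measurement, \emph{Inverse Problems} 24 (2008), 045001.
\bibitem{CMM} C. Conca, M. Malik and A. Munnier, Detection of a moving rigid solid in a perfect fluid, \emph{Inverse Problems} 26 (2010), 095010.
\bibitem{CST} C. Conca, E. L. Schwindt and T. Takahashi, On the identifiability of a rigid body moving in a stationary viscous fluid, \emph{Inverse Problems} 28 (2012), 015005.
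\bibitem{DFO} A. Doubova, E. Fern\'andez-Cara and J. H. Ortega, On the identification of a single body immersed in a Navier--Stokes fluid, \emph{European J. Appl. Math.} 18 (2007), 57--80.
\bibitem{Ehr} L. Ehrenpreis, A new proof and an extension of Hartogs' theorem, \emph{Bull. Amer. Math. Soc.} 67 (1961), 507--509.
\bibitem{Fab} C. Fabre, Uniqueness results for Stokes equations and their consequences in linear and nonlinear control problems, \emph{ESAIM Control Optim. Calc. Var.} 1 (1996), 267--302.
\bibitem{FL} C. Fabre and G. Lebeau, Prolongement unique des solutions de l'\'equation de Stokes, \emph{Comm. Partial Differential Equations} 21 (1996), 573--596.
\bibitem{GGH} M. Geissert, K. G\"otze and M. Hieber, $L^p$-theory for strong solutions to fluid-rigid body interaction in Newtonian and generalized Newtonian fluids, \emph{Trans. Amer. Math. Soc.} 365 (2013), 1393--1439.
\bibitem{IW} A. Inoue and M. Wakimoto, On existence of solutions of the Navier--Stokes equation in a time dependent domain, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 24 (1977), 303--319.
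\bibitem{LSU} O. A. Lady\v{z}enskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.
\bibitem{Tak} T. Takahashi, Analysis of strong solutions for the equations modeling the motion of a rigid-fluid system in a bounded domain, \emph{Adv. Differential Equations} 8 (2003), 1499--1532.
\bibitem{Tem} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, North-Holland, 1977.
\end{thebibliography}
\end{document}
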